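# Robust spanning trees: a sharp hardness threshold and a polylogarithmic approximation for regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasperski and Zieliński proved that min-max and min-max regret spanning tree are hard to approximate within $\log^{1-\varepsilon}$ of the input size, unless NP has quasi-polynomial algorithms. For $K$ scenarios, we prove that both problems are NP-hard to approximate within $(1-\varepsilon)\ln K/\ln\ln K$. For min-max this is optimal, including the leading constant. For regret, where the best known ratio was linear in $K$, we give a deterministic $O(\log^2K)$-approximation based on a new exchange theorem for spanning trees. For the two-stage problem we obtain the asymptotically optimal ratio $(1+o(1))\ln K$.

## 1. Problems and results

Let $G$ be a connected multigraph with $n$ vertices and edge set $E$. Let $c_1,\dots,c_K$ be rational cost vectors, called *scenarios*, where $K$ is part of the input. Write $\operatorname{mst}_c(G)$ for the minimum $c$-cost of a spanning tree. We study the three problems of Kasperski and Zieliński [KZ].

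- **Min-Max.** For nonnegative costs, find a spanning tree $T$ minimizing $\max_k c_k(T)$.
- **Regret.** Find a spanning tree $T$ minimizing $\max_k R_k(T)$, where $R_k(T)=c_k(T)-\operatorname{mst}_{c_k}(G)$.
- **Two-Stage.** First-stage costs $c_0$ are also given, and all costs are nonnegative. Find a forest $F$ minimizing $c_0(F)+\max_k\operatorname{mst}_{c_k}(G/F)$.

Put $\ell(K)=\ln K/\ln\ln K$.

### Previous results

**Hardness.** The main theorem of [KZ] excludes ratio $O(\log^{1-\varepsilon}s)$ for Min-Max and Regret, where $s$ is the input size, unless NP has quasi-polynomial algorithms. The analogous bound for representatives selection [KKZ] is still the one used in recent work [TV]. For the related problem of directed congestion minimization, $\Omega(\log s/\log\log s)$ hardness is known [CGKT]. That result has an unspecified constant and assumes that NP has no randomized $s^{O(\log\log s)}$-time algorithms.

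**Algorithms.** To our knowledge, the best previous ratios are as follows.

- Min-Max has an $O(\ell(K))$-approximation, due to Chekuri, Vondrák and Zenklusen [CVZ].
- Regret has a $K$-approximation (see [ABV]). Chassein and Goerigk [CG] improved this to $\varepsilon K$ for every fixed $\varepsilon>0$.
- Two-Stage has a randomized $O(\log n+\log K)$-approximation [HRS, GKZ].

### New results

**Theorem 1.** Fix $\varepsilon>0$. Unless P = NP, neither Min-Max nor Regret has a polynomial-time algorithm with ratio $(1-\varepsilon)\ell(K)$ for all large $K$. This holds on simple series-parallel graphs, and also with $K$ replaced by the input size. For Min-Max it holds with costs in $\{0,1\}$.

Known rounding methods give Min-Max a deterministic ratio of $(1+o(1))\ell(K)$, as we check in Section 2.4. Theorem 1 therefore determines its approximation threshold.

**Theorem 2.** Regret has a deterministic polynomial-time $O(\log^2K)$-approximation. The costs may have arbitrary signs.

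**Theorem 3.** For $K\ge2$, Two-Stage has a randomized algorithm with expected polynomial running time and expected ratio $\ln K+O(\sqrt{\ln K})$.

The leading constant in Theorem 3 is optimal unless NP ⊆ BPP. For Regret, a gap between $\ell(K)$ and $\log^2K$ remains.

## 2. The sharp threshold

We use the idea from [KZ] that a scenario should detect a tuple of mutually inconsistent labels. Listing all such tuples takes quasi-polynomial time. Instead, we sample the tuple pairwise independently and hash its labels into a small range, using the hash functions of [CW]. A gap of $g$ then needs only $\mathrm{poly}(N)\cdot(32g)^g$ scenarios.

### 2.1 Label Cover

A Label Cover instance is a bipartite multigraph with sides $U,V$, an alphabet $\Sigma$, and a partial map $\pi_e:\Sigma\to\Sigma$ on each edge. A labeling $(a_u),(b_v)$ satisfies $e=uv$ if $\pi_e(b_v)=a_u$. The *value* of the instance is the largest fraction of edges that a labeling satisfies.

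We use the following theorem of Dinur and Steurer [DS], which builds on [MR].

> For every constant $c>0$, given a Label Cover instance of size $N$ with alphabet size at most $N$, it is NP-hard to decide whether its value is $1$ or at most $(\log N)^{-c}$.

Take $c=2$ and put $\delta=(\log N)^{-2}$. We may assume that $N$ is large, that there are no isolated vertices, and that $\Sigma\subseteq\{0,\dots,N-1\}$.

Call a label $b$ *admissible* for $v\in V$ if, for each neighbor $u$, the maps on all edges between $u$ and $v$ are defined at $b$ and agree there. Write $\pi_{uv}(b)$ for their common value. A labeling that satisfies every edge uses only admissible labels. We may therefore assume that every $v$ has an admissible label, since otherwise we can reject the instance.

### 2.2 Construction

Fix an integer $A\ge1$ with $(1-\varepsilon)(A+9)<A$. Let
$$g=\lfloor A\,\ell(N)\rfloor,\qquad q=8g,$$
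and let $p\in[N,2N]$ be prime. For large $N$ we have $q<p$, $\delta\le 1/(8g)$ and $32g\le\ln N$.

**The graph.** For each $v\in V$, make a *bundle* with terminals $s_v,t_v$. For each admissible label $b$, the bundle has a separate two-edge path from $s_v$ to $t_v$. The first edge of this path is the *label edge* $[v,b]$. The second edge costs zero in every scenario. Join the bundles in series.

Every spanning tree contains at least one label edge from each bundle. Conversely, one label edge from each bundle, together with all the second edges, forms a spanning tree.

**The scenarios.** Let $u\in U$ have degree $d$, and number its edges $0,\dots,d-1$. A *seed* $(\alpha,\beta,\gamma,\eta)\in\mathbb F_p^4$ defines:

- vertices $v_1,\dots,v_{2g}$, where $v_i$ is the other end of edge number $((\alpha i+\beta)\bmod p)\bmod d$;
- a hash function $h(a)=((\gamma a+\eta)\bmod p)\bmod q$.

A *pattern* is a set $I\subseteq\{1,\dots,2g\}$ of size $g$, together with pairwise distinct values $z_i\in\{0,\dots,q-1\}$ for $i\in I$.

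Create one scenario for each choice of $u$, seed and pattern. In this scenario, $[v,b]$ costs $1$ if
$$v=v_i\quad\text{and}\quad h(\pi_{uv}(b))=z_i\qquad\text{for some }i\in I.$$
All other edges cost zero. The number of scenarios satisfies
$$N^4\le K\le Np^4\binom{2g}{g}q^g\le16N^5(32g)^g\le16N^{A+5},$$
so the construction takes polynomial time.

### 2.3 Proof of Theorem 1

**Completeness.** Suppose $(a_u),(b_v)$ satisfies every edge. Take the tree with label edges $[v,b_v]$. In a scenario belonging to $u$, every value $h(\pi_{uv_i}(b_{v_i}))$ equals $h(a_u)$. At most one $z_i$ equals $h(a_u)$, so the tree costs at most $1$.

**Soundness.** Suppose the value is at most $\delta$, and let $T$ be any spanning tree. Choose a label edge $[v,b_v]\in T$ in each bundle.

There is a vertex $u$ such that, for every label $a$, at most a $\delta$ fraction of the edges $uv$ at $u$ have $\pi_{uv}(b_v)=a$. Otherwise, giving each $u$ its most popular label would satisfy more than a $\delta$ fraction of all edges.

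Fix this $u$, choose a uniformly random seed, and put $a_i=\pi_{uv_i}(b_{v_i})$. The sampled edges are pairwise independent, and each takes any given value with probability at most $\lceil p/d\rceil/p\le2/d$. Hence $\Pr[a_i=a_j]\le2\delta$ for $i\ne j$.

The function $h$ is independent of the sampled edges. By the same calculation, it identifies two given distinct labels with probability at most $2/q$. Therefore
$$\Pr[h(a_i)=h(a_j)]\le2\delta+\frac2q\le\frac1{2g}.$$

The expected number of colliding pairs is at most $\binom{2g}{2}/(2g)<g$. The number of distinct values $h(a_i)$ is at least $2g$ minus the number of colliding pairs. So for some seed there is a set $I$ of $g$ positions at which the values $z_i=h(a_i)$ are distinct.

The vertices $v_i$, $i\in I$, are then distinct too, because $v_i$ determines $a_i$. In the corresponding scenario, $T$ costs at least $g$.

**Regret.** Add an edge $s_vt_v$ to each bundle, with cost zero in all existing scenarios. Add one scenario in which the new edges cost $g$ and all other edges cost zero. Every scenario now has a tree of cost zero, so regret equals cost. A tree that uses a new edge has value at least $g$, and the values of the other trees are unchanged. The gap between $1$ and $g$ is preserved.

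**The ratio.** The graphs have $O(N^2)$ edges, so both $K$ and the input size lie in $[N,N^{A+9}]$ for large $N$. For every $s$ in this range,
$$(1-\varepsilon)\ell(s)\le(1-\varepsilon)(A+9)\ell(N)<g$$
when $N$ is large. An algorithm with the stated ratio would therefore distinguish the two Label Cover cases. ∎

### 2.4 The matching upper bound

We track the constant in the method of [CVZ], using the derandomization of [HO]. We need the following property of pipage rounding [CCPV, HO]. Let $P$ be the spanning tree polytope, and let $\Psi$ be efficiently computable and concave on $P$ along every direction $\mathbf 1_e-\mathbf 1_f$. Given $x\in P$, one can deterministically find in polynomial time a tree $T$ in the support of $x$ with $\Psi(\mathbf 1_T)\le\Psi(x)$.

Try each possible value of the largest edge cost that an optimal tree incurs in any scenario. Delete the edges that exceed it, and solve the min-max linear program over $P$. This yields $\tau\le\mathrm{OPT}$ and $x\in P$ such that, for all $k$, we have $c_k\cdot x\le\tau$ and $c_k(e)\le\tau$ on the support of $x$. The case $\tau=0$ is trivial, so scale to $\tau=1$.

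For $\lambda>1$, the function
$$\Psi(x)=\sum_k\prod_e\bigl(1+(\lambda-1)c_k(e)x_e\bigr)$$
has the required concavity. Since $\lambda^c\le1+(\lambda-1)c$ for $c\in[0,1]$, the rounded tree satisfies
$$\lambda^{c_k(T)}\le\Psi(\mathbf 1_T)\le\Psi(x)\le Ke^{\lambda-1}.$$
Taking $\lambda=\lceil\ell(K)\rceil$ gives $c_k(T)\le(1+o(1))\ell(K)$ for every $k$.

## 3. An exchange theorem

For $S\subseteq E$, let $\kappa(S)$ be the number of components of the spanning subgraph with edge set $S$. Define the *deficiency* of a spanning tree $T$ on $S$ by
$$\rho_T(S)=\kappa(T\cap S)-\kappa(S)=n-\kappa(S)-|T\cap S|.$$
This is a nonnegative integer.

Fix two spanning trees $T$ and $T^*$. For $f\in T^*$, let $P(f)$ be the path in $T$ between the ends of $f$. A *swap* is a pair $(e,f)$ with $f\in T^*$ and $e\in P(f)$. For every swap, $T-e+f$ is a spanning tree. An edge $e$ common to both trees gives the trivial swap $(e,e)$.

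Brualdi [Bru] proved that the swaps contain a perfect matching between $T$ and $T^*$. We show that a fractional perfect matching can also control the weight entering every edge set.

**Theorem 4.** There are weights $y_{ef}\ge0$ on the swaps such that
$$\sum_fy_{ef}=1\quad(e\in T),\qquad\sum_ey_{ef}=1\quad(f\in T^*),\tag{1}$$
and
$$\sum_{e\notin S,\ f\in S}y_{ef}\le4\rho_T(S)\qquad\text{for every }S\subseteq E.\tag{2}$$

Orienting an edge $f\in T^*$ makes $P(f)$ a directed path from the tail of $f$ to its head. A *directed swap* is a pair $(h,f)$, where $f$ is an oriented edge of $T^*$ and $h$ is a directed edge of $P(f)$. Two distinct directed swaps $(h,f)$ and $(h',f')$ *conflict* if each of $P(f)$ and $P(f')$ contains both $h$ and $h'$ as directed edges.

**Lemma 5.** A conflict-free family of directed swaps has at most $4\rho_T(S)$ members $(h,f)$ with $h\notin S$ and $f\in S$.

*Proof.* Contract the edges of $T\cap S$ in $T$, obtaining a tree $\bar T$. The components of $S$ partition the nodes of $\bar T$ into classes $Q$, and
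$$\sum_Q(|Q|-1)=\rho_T(S).$$

Let $|Q|\ge2$. The minimal subtree of $\bar T$ containing $Q$ has at most $|Q|-2$ nodes of degree at least three. Splitting it at these nodes and at the nodes of $Q$ divides it into at most $2|Q|-3$ paths, which we call *segments*.

For a member counted in the lemma, both ends of $f$ lie in one class $Q$, and $h$ lies in one of its segments. The image of $P(f)$ in $\bar T$ traverses that whole segment. Two members with the same class, segment and direction therefore conflict. So $Q$ accounts for at most $2(2|Q|-3)\le4(|Q|-1)$ members. ∎

In the next lemma we regard $T$ and $T^*$ as disjoint, by taking two copies of each common edge.

**Lemma 6.** For every function $b:T\sqcup T^*\to\mathbb R$ there is a conflict-free family $\mathcal F$ with
$$\sum_{(h,f)\in\mathcal F}\bigl(b(f)-b(h)\bigr)^+\ge b(T^*)-b(T).$$

*Proof.* List the edges of $T\sqcup T^*$ in nonincreasing order of $b$, and give the $i$-th edge length $2^i$. For a directed swap $(h,f)$, let $d(f,h)$ be the length of $f$ plus the total length of the edges of $P(f)$ strictly before $h$.

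For a directed edge $h$ of $T$, define its *owner* to be the oriented edge $f$ with $h\in P(f)$ that minimizes $d(f,h)$. There are no ties, because distinct sets of powers of two have distinct sums. Each oriented $f$ that owns at least one edge selects an owned edge $h_f$ with the smallest value of $b$. Let $\mathcal F$ consist of the pairs $(h_f,f)$.

*The family is conflict-free.* Suppose $P(f)$ and $P(f')$ both contain the directed edges $h$ and $h'$. Since $T$ is a tree, they contain them in the same order, with the same subpath in between. Hence
$$d(f,h)-d(f',h)=d(f,h')-d(f',h').$$
If $f\ne f'$, it is thus impossible for $f$ to own $h$ and $f'$ to own $h'$.

*The inequality holds.* Fix $t\in\mathbb R$. Call an edge *high* if its $b$-value exceeds $t$, and *low* otherwise. Let $\nu_t$ be the number of high edges of $T^*$ minus the number of high edges of $T$. We claim that
$$\#\{(h,f)\in\mathcal F:\ b(h)\le t<b(f)\}\ge\nu_t.\tag{3}$$

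We may assume $\nu_t\ge1$. The high edges of $T$ and the low edges of $T^*$ together number $n-1-\nu_t$. They therefore form a spanning subgraph with at least $\nu_t+1\ge2$ components.

Let $C$ be one of these components. Some edge $f_C$ of $T^*$ leaves $C$, and it must be high. Orient it out of $C$. Since $P(f_C)$ leaves $C$, it contains a low edge. Its first low edge $h_C$ has its tail in $C$. Thus the directed edges $h_C$ are distinct for different $C$.

Only high edges contribute to $d(f_C,h_C)$, and each low edge is longer than all the high edges together. So only high edges contribute to $d(f,h_C)$, where $f$ is the owner of $h_C$. That is, $f$ is high and $h_C$ is the first low edge of $P(f)$.

Different components therefore give different owners. Each such owner satisfies $b(h_f)\le b(h_C)\le t<b(f)$, which proves (3). Integrating (3) over $t$ proves the lemma, since $\int\nu_t\,dt=b(T^*)-b(T)$. ∎

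*Proof of Theorem 4.* Suppose (1) and (2) have no nonnegative solution. By Farkas' lemma, there are $b:T\sqcup T^*\to\mathbb R$ and numbers $w_S\ge0$ such that
$$b(f)-b(e)\le D(e,f):=\sum_{S:\ e\notin S,\ f\in S}w_S$$
for every swap, while $b(T^*)-b(T)>4\sum_Sw_S\rho_T(S)$.

Take $\mathcal F$ from Lemma 6. Since $D\ge0$, Lemma 5 gives
$$b(T^*)-b(T)\le\sum_{(h,f)\in\mathcal F}D(h,f)\le4\sum_Sw_S\rho_T(S),$$
a contradiction. ∎

## 4. Approximating regret

The algorithm is single-edge local search with an exponential potential, a device familiar from load balancing [AAFPW]. The difficulty is that one swap can change a regret by much more than OPT. We therefore track a second quantity, the *width*. For the swaps supplied by Theorem 4, the width controls the change in regret and itself grows by at most OPT.

### 4.1 The potential

Assume for now that the costs are scaled so that $\mathrm{OPT}\le1$. Let $T^*$ be an optimal tree.

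Put $S_{k,t}=\{e:c_k(e)\le t\}$. By Kruskal's algorithm, a minimum spanning tree for $c_k$ has deficiency zero on every $S_{k,t}$. Any two spanning trees satisfy
$$c_k(T)-c_k(T')=\int\bigl(|T'\cap S_{k,t}|-|T\cap S_{k,t}|\bigr)\,dt.$$
It follows that
$$R_k(T)=\int_{\mathbb R}\rho_T(S_{k,t})\,dt.\tag{4}$$

Define the *width* $W_k(T)$ as the Lebesgue measure of $\{t:\rho_T(S_{k,t})>0\}$. Deficiencies are integers, so $W_k(T)\le R_k(T)$. Set
$$Z_k(T)=\min_{M\ge\max\{8,\,W_k(T)\}}\left(\frac M8+\frac{R_k(T)}M\right),\qquad \Phi(T)=\sum_{k=1}^K e^{Z_k(T)/36}.$$

The minimum is attained at $M=\max\{8,W_k(T),\sqrt{8R_k(T)}\}$. The arithmetic–geometric mean inequality gives
$$R_k(T)\le2Z_k(T)^2.\tag{5}$$

**Lemma 7.** If $\Phi(T)>8K$, then some swap produces a tree $T'$ with
$$\Phi(T')\le\Bigl(1-\frac1{216n}\Bigr)\Phi(T).$$

*Proof.* Take $y$ from Theorem 4. All sums below run over the swaps $s=(e,f)$ with $y_s>0$, and $T_s=T-e+f$.

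Fix a scenario and drop its index. Write $R=R(T)$, $W=W(T)$, $\rho_t=\rho_T(S_t)$ and $\rho_t^*=\rho_{T^*}(S_t)$. By (4), $\int\rho_t^*\,dt\le1$.

**Step 1: the effect of a swap.** The swap $s$ changes the regret by $\Delta_s=c(f)-c(e)$. If $\Delta_s>0$, it raises $\rho_t$ by one on $[c(e),c(f))$. If $\Delta_s<0$, it lowers $\rho_t$ by one on $[c(f),c(e))$. All other deficiencies $\rho_t$ are unchanged.

Let $u_t$ and $d_t$ be the total weights of the swaps that raise and lower $\rho_t$, respectively. By (1) and (2),
$$u_t-d_t=\rho_t^*-\rho_t,\qquad d_t\le4\rho_t.\tag{6}$$
In particular $u_t+d_t\le\rho_t^*+7\rho_t$. Integrating gives
$$\sum_sy_s\Delta_s\le1-R,\qquad\sum_sy_s|\Delta_s|\le1+7R.\tag{7}$$

Let $a_s$ be the measure of the set of $t$ at which $s$ raises $\rho_t$ from zero. Then $W(T_s)\le W+a_s$.

When $\rho_t=0$, (6) gives $u_t=\rho_t^*$. So every $t$ counted by $a_s$ has $\rho_t^*\ge y_s>0$, and hence $\rho_t^*\ge1$ by integrality. These two facts give
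$$\sum_sy_sa_s\le1,\qquad a_s\le1.\tag{8}$$

The interval on which $s$ changes the deficiency has length $|\Delta_s|$. Its part where $\rho_t>0$ has measure at most $W$, and its part where $\rho_t=0$ has measure $a_s$. Thus
$$|\Delta_s|\le W+1.\tag{9}$$

**Step 2: the change in $Z$.** Let $M$ attain the minimum defining $Z(T)$, and put $\mu=R/M$. The value $M+a_s$ is feasible in the definition of $Z(T_s)$, and $R+\Delta_s\ge0$. Hence
$$Z(T_s)-Z(T)\le\xi_s:=\frac{a_s}8+\frac{\Delta_s}M.$$

Since $M\ge\max\{8,W\}$, the bounds (7)–(9) imply
$$|\xi_s|\le\frac54,\qquad\sum_sy_s\xi_s\le\frac14-\mu,\qquad\sum_sy_s|\xi_s|\le\frac14+7\mu.$$
The first and third of these give $\sum_sy_s\xi_s^2\le1+9\mu$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
$$\sum_sy_s\bigl(e^{\xi_s/36}-1\bigr)\le\frac1{36}\left(\frac14-\mu+\frac{1+9\mu}{36}\right)\le\frac1{36}\left(\frac13-\frac{3\mu}4\right).\tag{10}$$

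**Step 3: the change in $\Phi$.** Put $\varphi(T)=e^{Z(T)/36}$.

- If $R\ge8$, then $M=\max\{8,W,\sqrt{8R}\}\le R$. So $\mu\ge1$, and the right side of (10) is at most $-1/108$.
- If $R<8$, then $M=8$ and $Z(T)<2$. So $\varphi(T)<2$, and the right side of (10) is at most $1/108$.

In both cases,
$$\sum_sy_s\bigl(\varphi(T_s)-\varphi(T)\bigr)\le\frac{4-\varphi(T)}{108}.$$

The weights $y$ do not depend on the scenario, so we can sum over all scenarios:
$$\sum_sy_s\bigl(\Phi(T_s)-\Phi(T)\bigr)\le\frac{4K-\Phi(T)}{108}<-\frac{\Phi(T)}{216}.$$
The total weight is $n-1$, and the lemma follows. ∎

### 4.2 Proof of Theorem 2

Let $T_0$ be a minimum spanning tree for $\sum_kc_k$, and let $B=\max_kR_k(T_0)$. Then
$$\mathrm{OPT}\le B\le\sum_kR_k(T_0)\le\sum_kR_k(T^*)\le K\cdot\mathrm{OPT}.$$
If $B=0$, return $T_0$. Otherwise, for each $\tau=B/2^j$ with $j=0,\dots,\lfloor\log_2K\rfloor$, do the following.

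1. Divide all costs by $\tau$, and start with $T=T_0$.
2. While some spanning tree $T-e+f$, with $e\in T$ and $f\in E$, has potential at most $(1-1/(216n))\Phi(T)$, move to it.

Return the tree with the smallest maximum regret among those found.

**Ratio.** One of the guesses satisfies $\mathrm{OPT}\le\tau<2\,\mathrm{OPT}$. By Lemma 7, its search ends with $\Phi(T)\le8K$, so $Z_k(T)\le36\ln(8K)$ for every $k$. By (5), in the original units,
$$\max_kR_k(T)\le5184\,\ln^2(8K)\cdot\mathrm{OPT}.$$

**Running time.** For every guess, the scaled regrets of $T_0$ are at most $K$. Hence $Z_k(T_0)\le K+2$ and $\Phi(T_0)\le Ke^{(K+2)/36}$. The potential is always at least $K$, so each search makes $O(nK)$ moves.

Regrets and widths can be computed exactly by sorting the costs. Thus $\ln\Phi$ can be computed to any inverse-polynomial additive accuracy in polynomial time. This suffices either to find a move that multiplies $\Phi$ by at most $1-1/(500n)$, or to certify that no move as in step 2 exists. Both bounds above are unaffected. ∎

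## 5. The two-stage problem

We sample edges from a linear programming solution, as in [DRS, KZ]. We stop at sampling rate about $\ln K$ and then repair each scenario separately. Taziki and Vakilian [TV] use a similar scheme of sampling and completion for connectivity augmentation. As before, $P$ is the spanning tree polytope.

**Lemma 8.** Let $z\in P$, and let $d\ge0$ be a cost vector. If $H$ contains each edge $e$ independently with probability at least $1-e^{-Lz_e}$, then
$$\mathbb E[\operatorname{mst}_d(G/H)]\le e^{-L}\operatorname{mst}_d(G).$$

*Proof.* By monotonicity, we may assume the probabilities equal $1-e^{-Lz_e}$. Let each edge $e$ arrive according to a Poisson process of rate $z_e$, and let $H_s$ be the set of edges that have arrived by time $s$. Then $H$ is distributed as $H_L$.

Fix $S\subseteq E$, and put $j_s=\kappa(S\cup H_s)-1$. Every spanning tree has at least $j_s$ edges between the components of $S\cup H_s$. Since $z\in P$, the edges between these components have total rate at least $j_s$. The arrival of any one of them lowers $j_s$ by one. Hence $\frac{d}{ds}\mathbb E[j_s]\le-\mathbb E[j_s]$, and so $\mathbb E[j_L]\le e^{-L}j_0$.

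Apply this to each $S_t=\{e:d(e)\le t\}$ and integrate, using
$$\operatorname{mst}_d(G/H)=\int_0^\infty\bigl(\kappa(S_t\cup H)-1\bigr)\,dt.\qquad∎$$

*Proof of Theorem 3.* Try each possible value of the largest second-stage edge cost paid by an optimal solution, and solve the linear relaxation with more expensive second-stage purchases forbidden. This yields $\tau\le\mathrm{OPT}$ and vectors $x,y^1,\dots,y^K\ge0$ such that, for every $k$,
$$x+y^k\in P,\qquad c_0\cdot x+c_k\cdot y^k\le\tau,\qquad c_k(e)\le\tau\ \text{ whenever }y_e^k>0.$$

Put $L=\lceil\ln K\rceil$ and $d_k(e)=\min\{c_0(e),c_k(e)\}$. Then $\operatorname{mst}_{d_k}(G)\le d_k\cdot(x+y^k)\le\tau$. The algorithm has three steps.

1. Sample a set $X$ with independent edge probabilities $\min\{1,Lx_e\}$. Buy $X$ in the first stage.
2. For each $k$, sample $Y_k$ with independent edge probabilities $\min\{1,Ly_e^k\}$, repeating until $c_k(Y_k)\le L\,c_k\cdot y^k+\sqrt{2L}\,\tau$. Buy $Y_k$ in scenario $k$.
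3. For each $k$, let $J_k$ be a minimum $d_k$-cost spanning tree of $G/(X\cup Y_k)$. Buy each edge of $J_k$ in the first stage if $c_0(e)\le c_k(e)$, and in scenario $k$ otherwise.

In every scenario, the purchased edges connect $G$. Return a maximal forest $F$ of the first-stage edges.

A single trial in step 2 has cost variance at most $L\tau^2$. By Chebyshev's inequality, it succeeds with probability at least $1/2$. Conditioning on success at most doubles the expectation of a nonnegative random variable, so Lemma 8 with $z=x+y^k$ gives
$$\mathbb E[d_k(J_k)]\le2e^{-L}\tau\le2\tau/K.$$

The objective value of $F$ is at most
$$c_0(X)+L(\tau-c_0\cdot x)+\sqrt{2L}\,\tau+\sum_kd_k(J_k).$$
Since $\mathbb E[c_0(X)]\le L\,c_0\cdot x$, its expectation is at most $(L+\sqrt{2L}+2)\,\mathrm{OPT}$. ∎

**Optimality.** The matching lower bound follows from known results. The cost-preserving reduction from Set Cover in [KZ, Theorem 6] uses one scenario per element. Set Cover is NP-hard to approximate within $(1-\varepsilon)$ times the natural logarithm of the number of elements [DS]. Hence Two-Stage is NP-hard to approximate within $(1-\varepsilon)\ln K$.
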